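\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A computer-free proof of the Hawtin--Praeger--Zhou theorem\\ on non-Cayley covers of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hawtin, Praeger and Zhou constructed a $2$-arc-transitive normal cover of $K_{16,16}$ of order $2^{53}$ that is not a Cayley graph. Their proof uses several Magma computations and the classification of finite simple groups. We prove their theorem in full by linear algebra over $\FF_{16}$, using neither. We also give a one-page proof of their normality criterion. As a by-product we obtain an example of order $2^{29}$ and an infinite family of examples.
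\end{abstract}

\section{Introduction}

A finite group $H=\gen{X,Y}$ is an \emph{$n$-dimensional mixed dihedral group} if $X\cong Y\cong C_2^n$ and $H/H'\cong C_2^{2n}$. Put $S=(X\cup Y)\setminus\{1\}$, and let $A(H,X,Y)$ be the stabiliser of $S$ in $\Aut(H)$. Let $\Gamma$ be the Cayley graph on $H$ with edges $\{h,sh\}$, $s\in S$. It is \emph{normal} if $\Aut(\Gamma)$ equals the normaliser of $H$, which is $H\rtimes A(H,X,Y)$ \cite{Go}. Let $\Sigma$ be the bipartite graph on the cosets $Xh$ and $Yh$, two cosets being adjacent when they meet.

Write $[u,v,w]=[[u,v],w]$ and $\rho(w_0,\dots,w_7)=\prod_{i=0}^7[w_i,w_{i+1},w_{i+2}]$, with subscripts modulo $8$. Let $\cP$ have generators $x_i,y_i$ $(1\le i\le4)$ and $r$, and the following relations. Here $z,z',z'',z'''$ range over the $x_i$ and $y_i$, and $x_0=x_1x_2x_3x_4$, $y_0=y_1y_2y_3y_4$.
\begin{gather}
z^2=[x_i,x_j]=[y_i,y_j]=[x_i,y_j]^2=[x_i,y_j,z]^2=[[z,z',z''],z''']=1,\label{R1}\\
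r^8=1,\qquad x_i^r=y_i,\qquad y_i^r=x_{2i\bmod5},\label{R2}\\
\rho(x_0,y_1,x_1,y_2,x_3,y_4,x_2,y_3)=\rho(x_4,y_2,x_0,y_3,x_2,y_0,x_1,y_4)=1.\label{R3}
\end{gather}
This is the group of \cite[Definition 1.2]{HPZ}.\footnote{In \cite{HPZ} some factors of \eqref{R3} stand on the other side of the equation. This makes no difference, as the factors commute and square to $1$. The last relation is printed there with an extra ``$=$'' where the Magma input in the appendix has a product. We follow the appendix, on which the proof in \cite{HPZ} rests.} Put $X=\gen{x_1,\dots,x_4}$, $Y=\gen{y_1,\dots,y_4}$ and $\cH=\gen{X,Y}$.

\begin{theorem}[{\cite[Theorem 1.3]{HPZ}}]\label{A}
\leavevmode
\begin{enumerate}
\item[(1)] $\cP=\cH\rtimes\gen r=\cH\rtimes C_8$ has order $2^{59}$, and $\cH$ is a $4$-dimensional mixed dihedral group of order $2^{56}$.
\item[(2)] $\Gamma$ is an edge-transitive normal Cayley graph, and $A(\cH,X,Y)\cong(C_{15}\times C_{15})\rtimes C_8$.
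\item[(3)] $\Sigma$ is a $2$-arc-transitive normal cover of $K_{16,16}$ of order $2^{53}$, and is not a Cayley graph.
\end{enumerate}
\end{theorem}

This answered a question of Li, Ma and Pan \cite{LMP}. In \cite{HPZ}, normality in (2) is deduced from a general criterion.

\begin{theorem}[{\cite[Theorem 1.1]{HPZ}}]\label{B}
Let $H$ be a mixed dihedral $2$-group of dimension $n\ge2$ such that $H\rtimes A(H,X,Y)$ is edge-transitive on $\Gamma$. Suppose that some non-identity element of $A(H,X,Y)$ fixes $X$ pointwise, and that $A(H,X,Y)$ does not contain $\Aut(X)\times\Aut(Y)$. Then $\Gamma$ is normal.
\end{theorem}

\paragraph{Previous proofs.} The only proofs I know are those in \cite{HPZ}. For Theorem~\ref{A}, Magma is used to find the order of $\cP$, to decide which maps extend to automorphisms, and to search six layers of maximal subgroups for a regular subgroup. The proof of Theorem~\ref{B} uses the structure theorem of \cite{LMP}, the list of $2$-arc-transitive groups on $K_{2^n,2^n}$ from \cite{HPZ1}, and a result from \cite{Pr90} on inclusions of primitive groups. Both proofs therefore depend on the classification of finite simple groups.

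\paragraph{What is new.} Sections~\ref{setup}--\ref{noreg} prove all of Theorem~\ref{A}, for the same group, from textbook algebra. They use no computer, no classification, and no result of \cite{HPZ,HPZ1,LMP}; in particular they do not use Theorem~\ref{B}. There are three ideas.
\begin{itemize}
\item Both relators in \eqref{R3} are rescalings of one $r$-invariant element, so six traces in $\FF_{16}$ determine the group.
\item Normality can be read off from the alternating $8$-cycles of $\Gamma$.
\item A dimension count reduces the search for a regular subgroup to a short calculation in class $2$.
\end{itemize}
Independently, Section~\ref{crit} proves Theorem~\ref{B}, quoting only Guralnick's list of subgroups of prime power index in simple groups. Finally, Section~\ref{more} shows that the method gives the following result, which as far as I know is new. It answers the first part of \cite[Question 2]{HPZ}, and for $n=4$ it lowers the order $2^{53}$ to $2^{29}$.

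\begin{theorem}\label{C}
For every $n=2^m\ge4$ there is a $2$-arc-transitive normal cover of $K_{2^n,2^n}$ of order $2^{n^2+3n+1}$ that is not a Cayley graph.
\end{theorem}

\section{Set-up}\label{setup}

\paragraph{The graphs.} In a mixed dihedral group $H/H'=X\times Y$, so $X\cap Y=1$. The map $h\mapsto\{Xh,Yh\}$ therefore identifies $\Gamma$ with the line graph of the connected graph $\Sigma$. Since $\Sigma$ has no triangles, the maximal cliques of $\Gamma$ are the cosets $Xh$ and $Yh$. Hence $\Aut(\Gamma)=\Aut(\Sigma)$, and $A(H,X,Y)$ permutes $\{X,Y\}$.

The quotient of $\Sigma$ by $H'$ is $K_{2^n,2^n}$, which has the same valency. The arcs of $\Gamma$ are the $2$-arcs of $\Sigma$. So \emph{if $A(H,X,Y)$ is transitive on $S$, then $\Gamma$ is arc-transitive and $\Sigma$ is a $2$-arc-transitive normal cover of $K_{2^n,2^n}$ of order $2|H|/2^n$.}

\paragraph{A universal group.} Let $F=\FF_{2^n}$ with $n=2^m\ge4$; for Theorem~\ref{A} only $n=4$ is needed. Let $\Tr$ be the trace to $\FF_2$. Let $X=\{x(a):a\in F\}$ and $Y=\{y(a):a\in F\}$ be copies of $(F,+)$. Let $U$ be the largest quotient of the free product $X*Y$ that has class at most $3$ and elementary abelian derived subgroup. The group $\GL_n(2)\wr C_2$ acts on $U$.

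\begin{lemma}\label{univ}
Commutation induces isomorphisms
\[
X\otimes Y\cong U'/\gamma_3(U),\qquad(\Lambda^2X\otimes Y)\oplus(\Lambda^2Y\otimes X)\cong\gamma_3(U),
\]
where $(x\wedge x')\otimes y\mapsto[x,y,x']$ and $(y\wedge y')\otimes x\mapsto[y,x,y']$.
\end{lemma}

\begin{proof}
The involutions $x$ and $y$ invert $[x,y]$, so they centralise it. Since commutators are multilinear on the lower central factors, both maps are well defined and onto.

For injectivity we use a form of the Magnus embedding \cite{Ma}. Let $I$ be the augmentation ideal of $\FF_2[X\times Y]$. Let $x\in X$ and $y\in Y$ act on $\FF_2[X\times Y]/I^4$ by $w\mapsto(w+1)x+1$ and $w\mapsto wy$. Then $[x,y]$ is translation by $(x+1)(y+1)$. Taking the commutator of a translation with $z\in X\cup Y$ multiplies its vector by $z+1$. So we have an action of $U$.

Choose bases $x_i$ of $X$ and $y_j$ of $Y$, and put $\xi_i=x_i+1$, $\eta_j=y_j+1$. The commutators corresponding to the basis tensors are the translations by the squarefree monomials $\xi_i\eta_j$, $\xi_i\xi_k\eta_j$ and $\xi_i\eta_j\eta_k$. These are linearly independent modulo $I^4$.
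\end{proof}

\paragraph{Coordinates.} Define automorphisms $r$ and $\theta_{\lambda,\mu}$ $(\lambda,\mu\in F^*)$ of $U$ by
\[
r:\ x(a)\mapsto y(a),\ \ y(b)\mapsto x(b^2);\qquad\theta_{\lambda,\mu}:\ x(a)\mapsto x(\lambda a),\ \ y(b)\mapsto y(\mu b).
\]
They generate $K=(F^*\times F^*)\rtimes\gen r$, where $|r|=2n$. This group is transitive on $S$.

For $0\le s<t<n$ put $\delta_{st}(a,b)=a^{2^s}b^{2^t}+a^{2^t}b^{2^s}$, and define $\pi_{st}:\gamma_3(U)\to F^2$ by
\[
[x(a),y(c),x(b)]\mapsto(\delta_{st}(a,b)\,c,\ 0),\qquad[y(a),x(c),y(b)]\mapsto(0,\ \delta_{st}(a,b)^2c).
\]
The $\pi_{st}$ together identify $\gamma_3(U)$ with $\bigoplus_{s<t}F^2$. Indeed, $a\otimes c\mapsto(a^{2^s}c)_s$ is an isomorphism $F\otimes F\to F^n$, the maps $\delta_{st}(a,b)c$ are the standard coordinates on $\Lambda^2F\otimes F=\Lambda^2_F(F^n)$, and squaring permutes the $\delta_{st}$. On the summand $st$ we have
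\begin{equation}\label{act}
(p,q)^r=(q,p^2),\qquad(p,q)^{\theta_{\lambda,\mu}}=(\lambda^\nu\mu p,\ \lambda\mu^{2\nu}q),\quad\text{where }\nu=2^s+2^t.
\end{equation}

By the normal basis theorem each summand is a regular $\FF_2\gen r$-module. Its only nonzero $r$-invariant functional is $\Tr(p+q)$. The module $V=U/U'=F\oplus F$ is also regular. Since $|r|$ is a power of $2$, its submodules are exactly the spaces $V_k=V(r+1)^k$ for $0\le k\le 2n$, and $V_k$ has codimension $k$.

We shall consider groups $H=U/R$, where $R\le\gamma_3(U)$ is $K$-invariant. These are mixed dihedral. We write $N=H'$ and $Z=\gamma_3(H)$, so that $H/N=V$ and $N/Z=F\otimes F$.

\section{The relators: proof of Theorem \ref{A}(1)}

Let $n=4$ and let $\zeta\in F$ have order $5$. Put $x_i=x(\zeta^i)$ and $y_i=y(\zeta^i)$. This agrees with the definition of $x_0$ and $y_0$, since $\zeta,\dots,\zeta^4$ is a basis with sum $1$. Note that $\Tr(1)=0$ and $\Tr(\zeta^i)=1$ for $1\le i\le4$.

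The relations \eqref{R1} force class at most $3$. The derived subgroup is then abelian and generated by conjugates of the $[x_i,y_j]$, so it is elementary abelian. Thus \eqref{R1} presents $U$, and \eqref{R1}--\eqref{R2} present $U\rtimes\gen r$. It follows that $\cP=(U/R)\rtimes\gen r$, where $R$ is the $\gen r$-submodule of $\gamma_3(U)$ generated by the two relators $\rho_1,\rho_2$ in \eqref{R3}.

\begin{prop}\label{rel}
$R$ is the sum of the summands $01$ and $02$. In particular it is $K$-invariant.
\end{prop}

\begin{proof}
Put $z_i=x_1^{r^i}$, so that $(z_0,\dots,z_7)=(x_1,y_1,x_2,y_2,x_4,y_4,x_3,y_3)$, and let $\rho_0=\rho(z_0,\dots,z_7)$. Comparing subscripts shows that $\rho_1$ and $\rho_2$ are the images of $\rho_0$ under $\theta_{\zeta^4,1}$ and $\theta_{\zeta^3,\zeta}$.

Now $\rho_0$ is the product of the eight $r$-conjugates of $[x_1,y_1,x_2]$. By \eqref{act}, both coordinates of $\pi_{st}(\rho_0)$ equal the trace of $\delta_{st}(\zeta,\zeta^2)\zeta$:
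\[
\begin{array}{c|cccccc}
st&01&02&03&12&13&23\\\hline
\delta_{st}(\zeta,\zeta^2)\zeta&1+\zeta&1+\zeta^2&\zeta+\zeta^3&\zeta+\zeta^4&\zeta^3+\zeta^4&\zeta+\zeta^2\\
\text{trace}&1&1&0&0&0&0
\end{array}
\]
So $\rho_1$ and $\rho_2$ lie in the sum of the summands $01$ and $02$, where \eqref{act} gives
\[
\rho_1=\big((\zeta^2,\zeta^4),(1,\zeta^4)\big),\qquad\rho_2=\big((1,\zeta^4),(\zeta,\zeta^3)\big).
\]
Applying $\Tr(p+q)$ in each summand gives $(0,1)$ and $(1,0)$. Hence no nonzero invariant functional on this sum kills both relators. Since $\gen r$ is a $2$-group, they lie in no proper submodule.
\end{proof}

Thus $\cH=U/R$ has order $2^{8+16+48-16}=2^{56}$, which proves (1).

\section{Automorphisms: proof of Theorem \ref{A}(2)}

Part (2) follows from the next two propositions and the transitivity of $K$ on $S$.

\begin{prop}\label{stab}
$A(\cH,X,Y)=K$.
\end{prop}

\begin{proof}
Since $r$ swaps $X$ and $Y$, it suffices to consider an automorphism $(\alpha,\beta)\in\GL(X)\times\GL(Y)$ of $\cH$. Its lift to $U$ preserves $R_X=R\cap(\Lambda^2X\otimes Y)$.

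Extend scalars to $F$, identifying $a\in F$ with $\sum_ja^{2^j}e_j\in F^4$, where $j$ is read modulo $4$. For $w\in\Lambda^2X\otimes Y$, the coefficient of $(e_{j+s}\wedge e_{j+t})\otimes e_j$ is the $2^j$-th power of the first coordinate of $\pi_{st}(w)$. By Proposition~\ref{rel} and a comparison of dimensions, the $F$-span of $R_X$ is
\[
\bigoplus_jW_j\otimes e_j,\qquad W_j=\gen{e_j\wedge e_{j+1},\ e_j\wedge e_{j+2}}.
\]
For $v=\sum v_je_j\ne0$, the tensor $w\otimes v$ lies in this span exactly when $w\in\bigcap_{v_j\ne0}W_j$. The $W_j$ are distinct, so this intersection has the largest dimension exactly when $v$ lies on one of the lines $Fe_j$. Hence $\beta$ permutes these lines, and its $e_0$-coordinate shows that $\beta(c)=\mu c^{2^i}$ for some $\mu$ and $i$.

Multiplying by an element of $K$, we may assume $\beta=1$. Then $\alpha$ preserves each $W_j$, and hence each line $Fe_j=\{v:v\wedge W_j=0\}$. So $\alpha(a)=\lambda a$ for some $\lambda$.
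\end{proof}

\begin{prop}\label{normal}
Let $H=U/R$ with $R$ a $K$-invariant subgroup of $\ker\pi_{12}$. Then $\Gamma$ is normal.
\end{prop}

\begin{proof}
\emph{Step 1: for nonzero $a_i,b_i$, the relation $x(a_1)y(b_1)\cdots x(a_4)y(b_4)=1$ holds if and only if all the $a_i$ are equal and all the $b_i$ are equal.}

Certainly $(xy)^4=[x,y]^2=1$. Conversely, reading the relation modulo $N$ and then modulo $Z$ gives $\sum a_i=\sum b_i=0$ and $\sum_{i\le j}a_i\otimes b_j=0$. The last equation becomes
\[
a_1\otimes(b_1+b_2)+a_2\otimes b_2=a_4\otimes b_3.
\]
The left side has rank $2$ unless $b_1=b_2$ or $a_1=a_2$. In these two cases the equations force the word to have the form $(xyx'y)^2=[x',y,x]$ or $(xyxy')^2=[y,x,y']$ respectively. Since $\delta_{12}(a,b)=(ab(a+b))^2$ and $R\le\ker\pi_{12}$, we get $x=x'$ or $y=y'$ respectively.

\smallskip
\emph{Step 2: the form of an automorphism.} Let $B$ be the group of automorphisms of $\Gamma$ that fix the vertex $1$ and each of the cliques $X$ and $Y$. As $r$ swaps these cliques, it suffices to prove $B\le\Aut(H)$. Take $\varphi\in B$ and write
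\[
\varphi(x(a))=x(f(a)),\qquad\varphi(y(b))=y(f'(b)),\qquad\varphi_h(k)=\varphi(kh)\varphi(h)^{-1}\quad(h,k\in H).
\]
Since $\varphi$ preserves both parts of $\Sigma$, each $\varphi_h$ permutes $X\setminus\{1\}$ and $Y\setminus\{1\}$. Also
\begin{equation}\label{coc}
\varphi_h(k'k)=\varphi_{kh}(k')\varphi_h(k).
\end{equation}
Apply Step 1 to the image of the closed walk $xh,h,yh,xyh,\dots$ of length $8$. Its first and third labels agree, so $\varphi_{yh}(x)=\varphi_h(x)$. Similarly $\varphi_{xh}(y)=\varphi_h(y)$. Moreover $\varphi_{x'h}(x)=\varphi_h(xx')\varphi_h(x')$ by \eqref{coc}, and likewise in $Y$. Induction on the word length of $h$ now shows that, if $h$ has image $(u,v)$ in $V$, then
\begin{equation}\label{loc}
\varphi_h(x(a))=x\big(f(u+a)+f(u)\big),\qquad\varphi_h(y(b))=y\big(f'(v+b)+f'(v)\big).
\end{equation}
By \eqref{coc} and \eqref{loc}, $\varphi_h$ depends only on $hN$. Thus $\varphi(kw)=\varphi(k)\varphi(w)$ for $k\in H$ and $w\in N$.

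\smallskip
\emph{Step 3: $f$ and $f'$ are additive.} Let $\kappa=[x(a),y(b)]$. We have $\varphi(h)\varphi(\kappa^h)=\varphi(\kappa h)=\varphi_h(\kappa)\varphi(h)$. So, by \eqref{coc} and \eqref{loc}, the image of $\varphi(\kappa^h)$ in $N/Z$ is
\[
\big(f(u+a)+f(u)\big)\otimes\big(f'(v+b)+f'(v)\big).
\]
For $x'=x(a')$ and $y'=y(b')$ we have $\kappa\,\kappa^{x'}\kappa^{y'}\kappa^{x'y'}=[\kappa,x',y']=1$. Applying $\varphi$ gives
\[
\big(f(a+a')+f(a)+f(a')\big)\otimes\big(f'(b+b')+f'(b)+f'(b')\big)=0
\]
for all $a,a',b,b'$. Hence $f$ or $f'$ is additive.

So $B$ is the union of two subgroups: the elements additive on $X$, and those additive on $Y$. These are conjugate under $r$, and no group is a union of two proper subgroups, so both equal $B$. Now \eqref{loc} says that $\varphi(sh)=\varphi(s)\varphi(h)$ for all $s\in S$ and $h\in H$. Thus $\varphi\in\Aut(H)$.
\end{proof}

\section{No regular subgroup: proof of Theorem \ref{A}(3)}\label{noreg}

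Since $N$ is abelian and $Z$ is central, commutation gives a bilinear map $N/Z\times V\to Z$.

\begin{lemma}\label{red}
Let $H=U/R$ and $P=H\rtimes\gen r$. Let $T\le P$ have index $2^d\ge4$, with $TH=P$, and put $T_0=T\cap H$ and $M=T\cap N$. Suppose that
\begin{equation}\label{rank}
\text{no nonzero $r$-invariant functional on $Z$ vanishes on $[N,V_{d-1}]$.}
\end{equation}
Then $Z\le M$ and $M\trianglelefteq P$. Moreover there is an even $\ell$ with $2\le\ell\le d$ such that the preimage $E$ of $V_\ell$ in $H$ contains $T_0$ with index $2^{d-\ell}$, and $E/M$ is elementary abelian.
\end{lemma}

\begin{proof}
The group $H$ acts trivially on $V$, $N/Z$ and $Z$, and $TH=P$. So $T_0N/N$, $MZ/Z$ and $T\cap Z$ are $r$-invariant. Their codimensions $k,k',k''$ in these three spaces sum to $d$, and $T_0N/N=V_k$.

Suppose $k''>0$, and choose a nonzero invariant functional $\chi$ on $Z$ that kills $T\cap Z$. The pairing $\chi([w,v])$ vanishes on $MZ/Z\times V_k$. So the vectors of $V$ orthogonal to all of $N/Z$ form a submodule of codimension at most $k+k'\le d-1$. This submodule contains $V_{d-1}$, contrary to \eqref{rank}. Hence $Z\le M$, and so $M\trianglelefteq P$.

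Let $\ell=2\lfloor k/2\rfloor$. Then $T_0\le E$, with index $2^{d-\ell}$. As $(r+1)^\ell=(r^2+1)^{\ell/2}$, we have $V_\ell=F_\ell\oplus F_\ell$ for a subspace $F_\ell$ of $F$, and $r$ swaps the two summands. Modulo $Z$, an element with image $(a,b)\in V$ has square $a\otimes b$. Thus $a\otimes b\in M/Z$ for all $(a,b)\in V_k$, and we need the same for $V_\ell$.

If $k\ne\ell$, then $V_k$ is an $r$-invariant hyperplane of $V_\ell$, so it contains neither summand. It therefore has an equation $\epsilon(a)=\epsilon'(b)$ with $\epsilon,\epsilon'\ne0$. The tensors $a\otimes b$ with $\epsilon(a)=\epsilon'(b)=1$ span $F_\ell\otimes F_\ell$. So $E/M$ has exponent $2$ in either case.

Finally, if $\ell=0$ then $H/M$ is abelian. This gives $M=N$ and $d=k\le1$, which is excluded.
\end{proof}

\begin{prop}\label{key}
Every subgroup $T$ of index $2^6$ in $\cP$ with $T\cH=\cP$ contains a conjugate of $x_0$.
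\end{prop}

\begin{proof}
We first check \eqref{rank}. The space $V_5$ contains the images $(1,0)$ of $z_0z_2z_4z_6=x_0$ and $(\omega,\omega)$ of $z_0z_1z_4z_5$, where $\omega=\zeta+\zeta^4$ has order $3$. By Proposition~\ref{rel}, a nonzero invariant functional $\chi$ on $Z$ is the sum of the functionals $\Tr(p+q)$ over a nonempty set $J\subseteq\{03,12,13,23\}$ of summands. With $\delta=\sum_{st\in J}\delta_{st}$, we have
\[
\chi\big([x(a),y(c),x(b)y(b')]\big)=\Tr\big(\delta(a,b)c+\delta(c,b')^2a\big).
\]
If this vanishes identically for $(b,b')=(1,0)$, then $\sum_{st\in J}(a^{2^s}+a^{2^t})=0$ for all $a$. Each digit then occurs an even number of times in $J$, so $J=\{12,13,23\}$. In that case $\delta(a,\omega)=a^2+a^8$, and for $(b,b')=(\omega,\omega)$ we get
\[
\Tr\big((a^2+a^8)c+(c^4+c)a\big)=\Tr(a)\Tr(c),
\]
which is not identically zero. So Lemma~\ref{red} applies, with $\ell\in\{2,4,6\}$.

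Choose $g=rh\in T$ with $h\in\cH$. Conjugation by $\cH$ can change the image of $h$ in $V$ by any element of the hyperplane $V_1$. So, after conjugating $T$, we may assume $h\in N$ or $h\in z_0N$.

Work modulo $M$, so that $N$ is central in $\cH$ and $E$ is elementary abelian. If $\ell=6$, then $x_0\in E=T_0$. Otherwise $g$ acts unipotently on the space $E/T_0$ of dimension $6-\ell\in\{2,4\}$, so
\begin{equation}\label{uni}
e\,e^{g^{6-\ell}}\in T\qquad\text{for all }e\in E.
\end{equation}

\emph{Case $\ell=2$.} As $1+r+r^2+r^3=(r+1)^3$, we have $g^4\in r^4E$. So $g^4$ acts on $E$ as $r^4$. Taking $e=z_0z_2$ in \eqref{uni} gives $x_0\in T$.

\emph{Case $\ell=4$, $h\in N$.} Taking $e=z_0z_4$ in \eqref{uni} gives $x_0\in T$.

\emph{Case $\ell=4$, $h=z_0w$ with $w\in N$.} Modulo $M$ we have $|N|\le|E:T_0|=4$, so $r^2$ centralises $N$. Hence, for $i$ even and $j$ odd, $[z_i,z_j]=\kappa_{j-i}$ depends only on $j-i$ modulo $8$. Since $g^2\in r^2z_1z_0N$, taking $e=z_1z_5$ in \eqref{uni} shows that $T$ contains
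\[
z_1z_5(z_3z_7)^{z_0}=y_0\kappa_3\kappa_7.
\]
But $T$ also contains
\[
g^8=z_7z_6\cdots z_0\,(ww^r)^4=x_0y_0\,\kappa_1^4\kappa_3^3\kappa_5^2\kappa_7=x_0\,y_0\kappa_3\kappa_7,
\]
where we have moved the $z_i$ with even $i$ to the left. Again $x_0\in T$.
\end{proof}

By Section~\ref{setup}, $\Sigma$ is a $2$-arc-transitive normal cover of $K_{16,16}$ of order $2^{53}$. By part (2), $\cP$ is a Sylow $2$-subgroup of $\Aut(\Sigma)$. If $\Sigma$ were a Cayley graph, $\cP$ would therefore have a subgroup $T$ regular on the vertices. This subgroup has index $2^6$. It swaps the two parts of $\Sigma$, so it maps onto $\cP/\cH=C_8$. By Proposition~\ref{key} it contains a conjugate of $x_0$, which fixes a vertex. This contradiction completes the proof of Theorem~\ref{A}.\qed

\section{The normality criterion: proof of Theorem \ref{B}}\label{crit}

We use the case $p=2$ of Guralnick's theorem \cite[Theorem 1]{Gu}, which depends on the classification.

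\begin{quote}
\emph{A nonabelian simple transitive group of degree $2^a$ is the alternating group, or is $\mathrm{PSL}_2(q)$ acting on the projective line with $q=2^a-1$ prime. In particular it is primitive, and $a\ge3$.}
\end{quote}
Passing to a normal quotient, as we do in Step 3, is the standard method of \cite{Pr93,LMP}.

Put $A_0=A(H,X,Y)$, $G=H\rtimes A_0$ and $A=\Aut(\Gamma)$. Let $A^+\le A$ be the subgroup preserving both parts of $\Sigma$. We assume that $H$ is not normal in $A$, and prove that $A_0$ contains $\GL(X)\times\GL(Y)$. Each $s\in S$ reverses the edge $\{1,s\}$, so $G$ is arc-transitive on $\Gamma$. Thus $A_0$ is transitive on $S$, and $G$ is $2$-arc-transitive on $\Sigma$.

\smallskip
\emph{Step 1: every proper $A_0$-invariant subgroup $D$ of $H$ lies in $H'$.} Choose $\alpha\in A_0$ that fixes $X$ pointwise and moves some $b\in Y$. If the image of $D$ in $H/H'=X\oplus Y$ is nonzero, then by transitivity it contains a vector $(a,b)$. It then contains $(0,b+b^\alpha)\ne0$, and hence the image of $S$. As $H'=\Phi(H)$, this forces $D=H$.

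\smallskip
\emph{Step 2: $O=O_2(A^+)$ lies in $H'$.} The $2$-group $Q=OH$ is normalised by $G$. For each vertex $u$ of $\Sigma$, the group induced by $Q_u$ on the neighbours of $u$ is a nontrivial normal $2$-subgroup of the $2$-transitive group induced by $Q_uG_u$. Its centre is therefore transitive, so it is regular. By connectivity, an element of $Q$ fixing an edge of $\Sigma$ is trivial. Thus $|Q|\le|H|$ and $O\le H$. Since $O\trianglelefteq A$ we have $O\ne H$, and Step 1 applies.

\smallskip
\emph{Step 3: an edge-transitive minimal normal subgroup.} The neighbours of a vertex of $\Gamma$ lie in distinct cosets of $H'$. So, by connectivity, a group of automorphisms that fixes every coset of $H'$ is semiregular on $H$. In particular $A/O$ acts faithfully on the graphs of the mixed dihedral group $H/O$. Until the last paragraph of the proof we replace $A$ and $H$ by $A/O$ and $H/O$. Step 1 still holds, and now $O_2(A^+)=1$.

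Let $L\le A^+$ be a minimal normal subgroup of $A$. It is not a $2$-group, so it is not semiregular on $H$. Its orbits on $H$ are blocks for $G$, so they are the cosets of an $A_0$-invariant subgroup. By the previous paragraph this subgroup is not contained in $H'$, so it is $H$. Thus $L$ is transitive, but not regular, on the edges of $\Sigma$. Hence $L$ is a direct product of nonabelian simple groups $L_i$.

\smallskip
\emph{Step 4: $\Sigma$ is complete bipartite.} Let $B\le L$ have $2$-power index. By Guralnick's theorem $B\cap L_i$ is equal to $L_i$ or maximal in it, so it is self-normalising in $L_i$. The projection of $B$ to $L_i$ normalises $B\cap L_i$. Therefore $B=\prod_i(B\cap L_i)$.

Apply this to $L_u$ and $L_v$, where $\{u,v\}$ is an edge of $\Sigma$. By connectivity they generate $L$, so $(L_i)_u$ and $(L_i)_v$ generate $L_i$. Both contain $(L_i)_{uv}$, which is equal to $L_i$ or maximal in it. So each $L_i$ fixes $u$ or $v$. Hence $L=L_uL_v$, and $\Sigma=K_{2^n,2^n}$.

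\smallskip
\emph{Step 5: conclusion.} Being normal in $L$, each $L_i$ fixes one part of $\Sigma$ pointwise. Since vertex stabilisers in $L$ are direct products, each part is the Cartesian product of orbits of the factors that move it. The group $A^+$ is $2$-transitive on that part and preserves the relation ``differ in exactly one coordinate''. So exactly one factor moves each part.

This factor has degree $2^n$, so $n\ge3$, and it is normalised by the group $C_2^n$ induced by $H$. It is not $\mathrm{PSL}_2(q)$, whose normaliser $\mathrm{PGL}_2(q)$ in the symmetric group has dihedral Sylow $2$-subgroups. Identifying the parts with $X$ and $Y$, we get $L=\mathrm{Alt}(X)\times\mathrm{Alt}(Y)$. This contains the perfect group $\GL(X)\times\GL(Y)$.

Return to the original groups. We have shown that $O=H'$ and that $A/H'$ contains $\GL(X)\times\GL(Y)$, which normalises $H/H'$. Each of its elements lifts to an element of $A$ that normalises $H$ and fixes $1$, that is, to an element of $A_0$.\qed

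\section{Further examples: proof of Theorem \ref{C}}\label{more}

Let $n=2^m\ge4$ and $H=U/\ker\pi_{12}$, a group of order $2^{n^2+4n}$. By Section~\ref{setup}, $\Sigma$ is a $2$-arc-transitive normal cover of the stated order. By Proposition~\ref{normal}, $\Gamma$ is normal.

We have $A(H,X,Y)=K$ by the proof of Proposition~\ref{stab}, with $W_j$ now spanned by all the $e_s\wedge e_t$ except $e_{j+1}\wedge e_{j+2}$. These hyperplanes are distinct, so we again reduce to $\beta=1$. Then $\alpha$ preserves the spaces $\{v:v\wedge F^n\subseteq W_j\}=\gen{e_s:s\ne j+1,j+2}$. Each line $Fe_s$ is an intersection of such spaces, so $\alpha(a)=\lambda a$ as before.

Suppose $\Sigma$ is a Cayley graph. Then the Sylow $2$-subgroup $P=H\rtimes\gen r$ of $\Aut(\Sigma)$ has a regular subgroup $T$. Its index is $2^d$ with $d=n+m$, and $TH=P$. If $n=4$, then $P$ is a quotient of $\cP$, and Proposition~\ref{key} applied to the preimage of $T$ gives a contradiction.

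Let $n\ge8$. We have $(1,0)\in V_{2n-2}\subseteq V_{d-1}$, and the only nonzero invariant functional on $Z$ sends $[x(a),y(c),x(1)]$ to $\Tr((a^2+a^4)c)$. So \eqref{rank} holds, and Lemma~\ref{red} provides $\ell$ and $E$. Take $g\in T\cap rH$.

As $T=\gen gT_0$ is transitive and $T_0\le E$, the element $g^2$ permutes the $E$-orbits on the cosets of $X$ in a single cycle. These orbits are the points of $V/(X+V_\ell)\cong\FF_2^j$, where $j=\ell/2$, and $g^2$ acts on them affinely. It is thus represented by a unipotent matrix of size $j+1$, which has order at most $2^{j-1}$ if $j\ge3$. Hence $\ell\in\{2,4\}$.

Now $g^{2\ell}\in r^{2\ell}E$, because $1+r+\dots+r^{2\ell-1}=(r+1)^{2\ell-1}$. So, as operators on $E/M$,
\[
(g+1)^{2n-2\ell}=(g^{2\ell}+1)^{n/\ell-1}=(r^2+1)^{n-\ell}.
\]
This operator maps $E/M$ into $T_0/M$, since $2n-2\ell\ge d-\ell=\dim E/T_0$. It maps $X\cap E=X(r^2+1)^{\ell/2}$ onto $X(r^2+1)^{n-\ell/2}$, which is nontrivial. Hence $T\cap X\ne1$, contradicting regularity.\qed

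\end{document}
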